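\documentclass[oneside,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amsthm,amssymb,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\C}{\mathsf{C}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Mod}{\text{-}\mathsf{Mod}}
\newcommand{\hT}{\widehat{T}}

\title{Counting deriving transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deriving transformation is the part of a differential category which says how to differentiate. Vienney found two algebra modalities on the category of commutative monoids with a countable infinity of deriving transformations, and proved that the binary Seely isomorphism forces uniqueness. We show that non-uniqueness occurs on every base category with finite biproducts on which it possibly could: each nonzero differential modality is a retract of an algebra modality with infinitely many deriving transformations. We then classify the deriving transformations on the algebra modality of an arbitrary algebraic theory. It follows that, for every nonzero commutative rig $k$ and every cardinal $\kappa$, some algebra modality on $k$-modules has exactly $\kappa$ deriving transformations, no two of them isomorphic. Finally, two deriving transformations are equal exactly when they commute. As a consequence, uniqueness holds as soon as the binary Seely map is epic, even just to first order, whereas it can fail when this map is split monic.
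\end{abstract}

\section{Introduction}
Differential categories \cite{BCS,BCLS} give the categorical semantics of differential linear logic \cite{Ehrhard}, as well as a common setting for polynomial and smooth calculus \cite{BLO,CLLW}. Their data come in three layers: an additive symmetric monoidal category, an algebra modality which supplies the functions, and a deriving transformation which differentiates them.

Lemay proved that the first two layers determine the third when the modality has both Seely isomorphisms \cite{Lemay}. Vienney \cite{Vienney} showed that the binary Seely isomorphism suffices, and that uniqueness fails in general. His main result \cite[Theorem 5.16]{Vienney} concerns the modality $S^f$ of commutative rigs with an endofunction, on the category of commutative monoids: its deriving transformations correspond to the elements of the countably infinite set $S^f\mathbb{N}$. A variant $T^f$ has one deriving transformation for each natural number. To our knowledge these are the only counterexamples in the literature. They raise two questions. \emph{On which base categories can uniqueness fail? How many deriving transformations can an algebra modality have?}

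Our main result, Theorem \ref{thm:everywhere}, answers the first question for all categories with finite biproducts. Uniqueness fails, with infinitely many deriving transformations, as soon as the category has any nonzero differential modality. No infinite colimits and no negatives are needed. The theorem applies for instance to the category of sets and relations and, dually, to every model of differential linear logic with finite products and a nonzero exponential.

For the second question, Theorem \ref{thm:jacobian} extends Vienney's classification from one free unary operation to arbitrary operations and equations over any commutative rig $k$. From it we deduce Theorem \ref{thm:cardinals}: if $k\neq 0$, then every cardinal is the number of deriving transformations of an algebra modality on $k\Mod$, and these can be made pairwise non-isomorphic. This last statement cannot be extended to all base categories (Proposition \ref{prop:cantor}). The classification also applies to familiar modalities. The free Rota--Baxter algebra modality, shown to be differential in \cite{BCLS}, turns out to have infinitely many deriving transformations over every field of positive characteristic.

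We also strengthen the uniqueness theorem. Theorem \ref{thm:unique} asks only that the Seely map $TA\otimes TI\to T(A\oplus I)$ be epic to first order. This one condition covers the binary Seely isomorphism and the two $C^\infty$-ring modalities, for which \cite{Vienney} gives separate proofs. Our proof is a direct computation. Vienney reports that calculations of Lemay point to a direct proof when the binary Seely map is invertible, and our argument, which is of Eckmann--Hilton type, is in the spirit of \cite{Lemay}.

Several ingredients come from earlier work. Square-zero extensions of algebras for a differential modality, and their use in constructing the deriving transformation of the symmetric algebra, are due to Blute, Lucyshyn-Wright and O'Neill \cite{BLO}, following Beck. Theories equipped with partial derivatives appear in \cite{DK} and \cite{BCS}. The idea of prescribing the derivative of a new operation is Vienney's, and so is the observation that an additive operation has constant derivative. A different general construction of differential modalities is given by Garner and Lemay \cite{GL}. We leave open whether biproducts can be omitted from Theorem \ref{thm:everywhere}, and on exactly which bases every cardinal occurs.

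\textbf{Outline.} Section \ref{sec:background} recalls the definitions. Section \ref{sec:unique} proves the uniqueness theorem and Section \ref{sec:everywhere} the general non-uniqueness theorem. Section \ref{sec:theories} treats algebraic theories, and Section \ref{sec:count} counts deriving transformations.

\textbf{Notations and conventions.} Composition is written in functional order, and monoidal categories are treated as strict. The symmetry is $\sigma$, and $\iota_i,\pi_i$ are the injections and projections of a biproduct. We use element notation in arbitrary additive symmetric monoidal categories. A formula in which each variable occurs once in each summand denotes the evident sum of composites of tensor products and symmetries, and an identity between such formulas is an equality of morphisms. Morphisms with domain $I$ serve as constants. Juxtaposition denotes a monoid multiplication or a module action.

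\section{Differential categories in Kleisli form}\label{sec:background}
The material of this section is standard, see \cite{BCLS,Vienney}. A symmetric monoidal category $(\C,\otimes,I)$ is \emph{additive} if its hom-sets are commutative monoids and both composition and $\otimes$ preserve finite sums in each variable. Throughout, $\C$ is such a category and has finite biproducts.

\begin{definition}
An \emph{algebra modality} on $\C$ is a monad $(T,\mu,\eta)$ with a natural commutative monoid structure $(\mathsf m,\uu)$ on the objects $TA$, such that each $\mu_A$ is a monoid morphism.
\end{definition}
For $g\colon A\to TB$, put $g^*=\mu\circ Tg$. Equivalently, an algebra modality consists of commutative monoids $TA$, maps $\eta\colon A\to TA$, and monoid morphisms $g^*\colon TA\to TB$ such that
\begin{equation}\label{eq:triple}
\eta^*=\id,\qquad g^*\eta=g,\qquad (h^*g)^*=h^*g^*.
\end{equation}
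We write $1$ for $\uu$. The modality is \emph{nonzero} if some $TA$ is not a zero object. Since $\uu_A$ factors through $\uu_0$, this is equivalent to $\uu_0\neq0$.

The \emph{nullary Seely map} is $\uu_0\colon I\to T0$. The \emph{binary Seely map} $\chi_{A,B}\colon TA\otimes TB\to T(A\oplus B)$ is given by $\chi(a\otimes b)=T\iota_1(a)\,T\iota_2(b)$.

Let $\Omega A=TA\otimes A$, a $TA$-module through its first factor. Given a map $\dd\colon TA\to\Omega A$, we use Sweedler notation $\dd t=t_{(1)}\otimes t_{(2)}$.

\begin{definition}
A \emph{deriving transformation} on $T$ is a family $\dd_A\colon TA\to\Omega A$ satisfying the linear, product, chain and interchange rules:
\begin{align}
\dd(\eta v)&=1\otimes v,\tag{L}\\
\dd(ab)&=a\,\dd b+b\,\dd a,\tag{P}\\
\dd(g^*t)&=g^*(t_{(1)})\,\dd(gt_{(2)})\qquad\text{for all }g\colon A\to TB,\tag{C}\\
t_{(1)(1)}\otimes t_{(1)(2)}\otimes t_{(2)}&=t_{(1)(1)}\otimes t_{(2)}\otimes t_{(1)(2)}.\tag{I}
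\end{align}
The pair $(T,\dd)$ is then a \emph{differential modality}.
\end{definition}
This agrees with the usual definition. Indeed, given (L), rule (C) for $g=\eta f$ is the naturality of $\dd$, rule (C) for $g=\id_{TA}$ is the usual chain rule, and these two cases imply the general one. By naturality, $\dd\circ T(0_{B,A})=0$. In particular $\dd1=0$.

A \emph{morphism} of differential modalities is a monad morphism whose components are monoid morphisms and commute with the deriving transformations. Two deriving transformations on $T$ are \emph{isomorphic} if the resulting differential modalities are.

\begin{example}\label{ex:theory}\normalfont
Let $k$ be a commutative rig. A \emph{theory over $k$} is an algebraic theory $\mathbb T$ obtained from that of commutative $k$-algebras by adding a set $\Sigma$ of finitary function symbols and a set $E$ of equations. The free $\mathbb T$-algebra $TA$ on a $k$-module $A$ defines an algebra modality on $k\Mod$, in which $g^*$ is the homomorphism extending $g$ (see \cite[Subsection 5.3]{Vienney} for $k=\mathbb N$). Every element of $TA$ has the form $s(\eta v_1,\dots,\eta v_n)$ for a term $s$. We write $P_n=T(k^n)$ for the free $\mathbb T$-algebra on $x_1,\dots,x_n$, and we regard $P_0$ as a subalgebra of $P_n$. The theory of $C^\infty$-rings gives the modality $S^\infty$ of \cite{CLLW} when $k=\mathbb R$, and the modality $T^\infty$ of \cite{Vienney} when $k=\mathbb Q$.
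\end{example}

\section{A first-order uniqueness theorem}\label{sec:unique}
The idea is to compute the mixed second derivative of $f(x+\tau y)$ at $\tau=y=0$, using one deriving transformation for $\tau$ and another for $y$. The result is the derivative of $f$ for whichever of the two is applied first.

Let $\dd,\ee$ be deriving transformations on $T$, and write $\ee t=t_{[1]}\otimes t_{[2]}$. For each object $A$, define
\begin{align*}
p&=T\pi_1\colon T(A\oplus I)\to TA,\\
\partial&=(p\otimes\pi_2)\,\dd_{A\oplus I}\colon T(A\oplus I)\to TA,\\
\ee'&=(\id\otimes\pi_1)\,\ee_{A\oplus I}\colon T(A\oplus I)\to T(A\oplus I)\otimes A.
\end{align*}
A \emph{derivation over $p$} is a map $D$ from $T(A\oplus I)$ to a $TA$-module such that $D1=0$ and $D(st)=p(s)Dt+p(t)Ds$. For example, $\partial$ is one.

\begin{lemma}\label{lem:EH}
If $\ee\,\partial=(\partial\otimes\id)\,\ee'$ for every object, then $\dd=\ee$.
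\end{lemma}
\begin{proof}
We use the hypothesis at $A\oplus A$. Let $x=\eta\iota_1$ and $y=\eta\iota_2$, as maps $A\to T(A\oplus A)$. Let $\bar x,\bar y$ be their composites with the inclusion into $T(A\oplus A\oplus I)$, and let $\tau=\eta\iota_3\colon I\to T(A\oplus A\oplus I)$. Put
\[
g(v)=\bar x(v)+\tau\,\bar y(v),\qquad q=T\pi_1\otimes\pi_2\colon\Omega(A\oplus A)\to\Omega A.
\]
We have $p\tau=0$, $\partial\tau=1$ and $\partial\bar x=\partial\bar y=0$. Hence $pg^*=x^*$ and $\partial g=y$. Note also that $T\pi_1\circ x^*=\id$ and $T\pi_1\circ y=0$.

By (C) for $\dd$, we have $\partial(g^*t)=x^*(t_{(1)})\,y(t_{(2)})$. Apply $\ee$ and then $q$. The summand in which $y$ is not differentiated vanishes, so
\[
q\,\ee\,\partial(g^*t)=t_{(1)}\otimes t_{(2)}=\dd t.
\]
On the other hand, $\ee'(gv)=1\otimes\iota_1v+\tau\otimes\iota_2v$. By (C) for $\ee$,
\[
\ee'(g^*t)=g^*(t_{[1]})\otimes\iota_1t_{[2]}+g^*(t_{[1]})\,\tau\otimes\iota_2t_{[2]}.
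\]
The first summand is killed by $\pi_2$, and $\partial(g^*(a)\tau)=x^*(a)$. Thus $q(\partial\otimes\id)\ee'(g^*t)=\ee t$.
\end{proof}

\begin{proposition}
Two deriving transformations $\dd,\ee$ are equal if and only if they commute, in the sense that $(\ee\otimes\id)\dd=(\id\otimes\sigma)(\dd\otimes\id)\ee$.
\end{proposition}
\begin{proof}
Necessity is (I). Conversely, take the identity at $A\oplus I$ and compose it with $p\otimes\pi_1\otimes\pi_2$. By naturality of $\ee$, this gives the hypothesis of Lemma \ref{lem:EH}.
\end{proof}

\begin{definition}
The map $\chi_{A,I}$ is \emph{epic to first order} if any two derivations $D,D'$ over $p$, with values in the same module and with $D\chi=D'\chi$, are equal.
\end{definition}

\begin{theorem}\label{thm:unique}
If $\chi_{A,I}$ is epic to first order for every $A$, then $T$ has at most one deriving transformation. In particular, this holds if the binary Seely map is epic.
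\end{theorem}
\begin{proof}
Let $\dd,\ee$ be as above, and put $F_1=\ee\partial$ and $F_2=(\partial\otimes\id)\ee'$. By Lemma \ref{lem:EH}, it suffices to prove that $F_1=F_2$.

\textbf{i. Two derivations.} Since $\ee$ satisfies (P) and $\ee1=0$, the formula
\[
a(b,\omega)=(ab,\ a\omega+b\,\ee a)
\]
makes $TA\oplus\Omega A$ a $TA$-module. We have $F_i1=0$. Using (P) twice, together with the identity $(p\otimes\id)\ee'=\ee p$ in the case of $F_2$, we find
\[
F_i(st)=p(s)F_it+\partial t\;\ee(ps)+p(t)F_is+\partial s\;\ee(pt)\qquad(i=1,2).
\]
This says that $(\partial,F_1)$ and $(\partial,F_2)$ are derivations over $p$ with values in this module.

\textbf{ii. They agree after $\chi$.} Naturality gives
\[
\partial\,T\iota_1=0,\qquad \ee'\,T\iota_1=(T\iota_1\otimes\id)\ee,\qquad
\partial\,T\iota_2=T(0_{I,A})\,\dd_I,\qquad \ee'\,T\iota_2=0.
\]
Since $\ee\circ T(0_{I,A})=0$, both $F_i$ vanish after $T\iota_1$ and after $T\iota_2$. So the two derivations agree after $T\iota_1$ and $T\iota_2$, and therefore after $\chi$ by the product rule. Hence they are equal.
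\end{proof}

\begin{corollary}
Let $\mathbb T$ be a theory over $k$ in which, for all $n$, every $s\in P_{n+1}$ can be written as $s(x_1,\dots,x_n,0)+x_{n+1}h$ with $h\in P_{n+1}$. Then its algebra modality has at most one deriving transformation.
\end{corollary}
\begin{proof}
Let $\tau=\eta(0,1)\in T(A\oplus k)$. Every element of $T(A\oplus k)$ is a term in $\tau$ and elements $\eta(v,0)$, so it has the form $T\iota_1(a)+\tau h$. A derivation $D$ over $p$ sends it to $D(T\iota_1a)+p(h)D\tau$. Both $T\iota_1a$ and $\tau$ lie in the image of $\chi$, so Theorem \ref{thm:unique} applies.
\end{proof}
This covers the Fermat theories of Dubuc and Kock \cite{DK}. By Hadamard's lemma it covers $S^\infty$ and $T^\infty$, whose binary Seely maps are not epic \cite{CLLW,Vienney}.

\section{Non-uniqueness in every differential category}\label{sec:everywhere}
\subsection{Idea of the construction}
In a general category, we cannot adjoin a free operation $f$ to a modality. However, we can adjoin a linear operation whose values are infinitesimal. The new functions then have the form $a\,f(b)$, and they make up a copy of $TA\otimes TA$. We may declare $f'$ to be any constant multiple of $f(1)$. A further tensor factor $NA$ will provide infinitely many such constants, and will also ensure that $T0$ does not change.

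Fix a differential modality $(T,\dd)$. A \emph{Kleisli functor} is a functor $N$ from the Kleisli category of $T$ to $\C$. We write $g^*\colon NA\to NB$ for the action of $g\colon A\to TB$. Constant functors and $T$ itself are Kleisli functors, and so is a tensor product of Kleisli functors. Another example is $\Omega$, with
\[
g^*(a\otimes v)=g^*(a)\,\dd(gv).
\]
Indeed, identities are preserved by (L). Rule (C) reads $\dd h^*=h^*\dd$, so that $h^*g^*(a\otimes v)=h^*g^*(a)\,\dd(h^*gv)$, which is preservation of composition.

\subsection{The algebra modality $\hT$}
\begin{construction}\label{con:hat}
Let $N$ be a Kleisli functor. Put $MA=TA\otimes TA\otimes NA$, a Kleisli functor and a $TA$-module through its first factor. Put $\hT A=TA\oplus MA$, with unit $(1,0)$ and multiplication
\[
(a,w)(b,w')=(ab,\ aw'+bw).
\]
Let $\widehat\eta=(\eta,0)$. For $g=(g_0,g_1)\colon A\to TB\oplus MB$, define
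\[
g^\dagger(t,w)=(g_0^*t,\ D_gt+g_0^*w),\qquad\text{where } D_gt=g_0^*(t_{(1)})\,g_1(t_{(2)}).
\]
\end{construction}

\begin{proposition}
These data form an algebra modality $\hT$.
\end{proposition}
\begin{proof}
We have $D_g1=0$ and, by (P), $D_g(ab)=g_0^*(a)D_gb+g_0^*(b)D_ga$. Moreover $g_0^*(aw)=g_0^*(a)g_0^*(w)$. So $g^\dagger$ is a monoid morphism.

We check (\ref{eq:triple}). Clearly $\widehat\eta^{\,\dagger}=\id$, and $g^\dagger\widehat\eta=g$ follows from (L). Let $l=h^\dagger g$, so that $l_0=h_0^*g_0$ and $l_1=D_hg_0+h_0^*g_1$. Then $l_0^*=h_0^*g_0^*$ on both $T$ and $M$, and
\[
D_lt=l_0^*(t_{(1)})\,D_h(g_0t_{(2)})+l_0^*(t_{(1)})\,h_0^*(g_1t_{(2)})=D_h(g_0^*t)+h_0^*(D_gt),
\]
where the first summand is identified by (C). Hence $l^\dagger=h^\dagger g^\dagger$.
\end{proof}

\subsection{Deriving transformations on $\hT$}
Let $c$ be a natural endomorphism of the Kleisli functor $N$. Define $\nabla\colon MA\to MA\otimes A$ by
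\begin{equation}\label{eq:nabla}
\nabla(a\otimes b\otimes n)=(a_{(1)}\otimes b\otimes n)\otimes a_{(2)}+(ab_{(1)}\otimes1\otimes cn)\otimes b_{(2)},
\end{equation}
and put $\dd^c=\dd\oplus\nabla\colon\hT A\to\hT A\otimes A$.

\begin{proposition}\label{prop:dc}
The family $\dd^c$ is a deriving transformation on $\hT$. The inclusion $T\to\hT$ and the projection $\hT\to T$ exhibit $(T,\dd)$ as a retract of $(\hT,\dd^c)$.
\end{proposition}
\begin{proof}
Write $\nabla w=w_{(1)}\otimes w_{(2)}$. The action of $\hT A$ on $\hT A\otimes A$ is such that $w(a\otimes v)=aw\otimes v$ for $w$ in $MA$, and $MA$ acts as zero on $MA\otimes A$.

\textbf{i. Linear and product rules.} Rule (L) is inherited from $\dd$. The second summand of (\ref{eq:nabla}) is $TA$-linear in $a$. Applying (P) to the first gives
\begin{equation}\label{eq:leibniz}
\nabla(aw)=a\nabla w+w\,\dd a.
\end{equation}
This is (P) for $\dd^c$ on $TA\otimes MA$. On $TA\otimes TA$ the rule is inherited, and on $MA\otimes MA$ both sides vanish.

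\textbf{ii. Interchange rule.} It holds on $TA$. Since $\dd1=0$, the map $(\nabla\otimes\id)\nabla$ sends $a\otimes b\otimes n$ to
\begin{align*}
&(a_{(1)(1)}\otimes b\otimes n)\otimes a_{(1)(2)}\otimes a_{(2)}
+(ab_{(1)(1)}\otimes1\otimes cn)\otimes b_{(1)(2)}\otimes b_{(2)}\\
&\qquad+(a_{(1)}b_{(1)}\otimes1\otimes cn)\otimes(b_{(2)}\otimes a_{(2)}+a_{(2)}\otimes b_{(2)}).
\end{align*}
Each of the three summands is symmetric in the last two factors, the first two by (I).

\textbf{iii. Chain rule.} Let $g=(g_0,g_1)\colon A\to\hT B$. First consider the summand $MA$. For $w=a\otimes b\otimes n$, rule (C) for $\dd$ gives
\[
\nabla(g_0^*w)=(g_0^*a_{(1)}\otimes g_0^*b\otimes g_0^*n)\,\dd(g_0a_{(2)})
+(g_0^*(ab_{(1)})\otimes1\otimes c\,g_0^*n)\,\dd(g_0b_{(2)}).
\]
Since $g_0^*1=1$ and $c$ is natural, this is $g_0^*(w_{(1)})\,\dd(g_0w_{(2)})$. That in turn equals $g^\dagger(w_{(1)})\,\dd^c(gw_{(2)})$, because $MB$ kills $\nabla(g_1w_{(2)})$.

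Now consider the summand $TA$. The components of the two sides of (C) in $\Omega B$ agree by (C) for $\dd$. In $MB\otimes B$, the left-hand side has component $\nabla(D_gt)$. By (\ref{eq:leibniz}) and (C), this is
\[
g_0^*(t_{(1)})\,\nabla(g_1t_{(2)})+g_0^*(t_{(1)(1)})\,g_1(t_{(2)})\,\dd(g_0t_{(1)(2)}).
\]
The right-hand side has component $g_0^*(t_{(1)})\nabla(g_1t_{(2)})+D_g(t_{(1)})\,\dd(g_0t_{(2)})$, which is
\[
g_0^*(t_{(1)})\,\nabla(g_1t_{(2)})+g_0^*(t_{(1)(1)})\,g_1(t_{(1)(2)})\,\dd(g_0t_{(2)}).
\]
The two are equal by (I).

\textbf{iv. Retraction.} The inclusion and the projection are monoid morphisms and commute with the deriving transformations. They are monad morphisms because $D_g=0$ when $g_1=0$, and because the first component of $g^\dagger(t,w)$ is $g_0^*t$.
\end{proof}

\subsection{Infinitely many deriving transformations}
It remains to find a Kleisli functor with enough endomorphisms. Some care is needed, since the hom-sets of $\C$ may all be finite.

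\begin{theorem}\label{thm:everywhere}
Let $\C$ be an additive symmetric monoidal category with finite biproducts, and let $(T,\dd)$ be a nonzero differential modality on $\C$. There is an algebra modality $\hT$ on $\C$ with infinitely many deriving transformations, for each of which $(T,\dd)$ is a retract of $\hT$. Moreover, the inclusion $T0\to\hT0$ is an isomorphism, so $\hT$ has the nullary Seely isomorphism if $T$ does.
\end{theorem}
\begin{proof}
We apply Construction \ref{con:hat} to $N=\Omega\otimes L$, for a Kleisli functor $L$ to be chosen. Since $\Omega0=0$, we have $\hT0\cong T0$. By Proposition \ref{prop:dc}, each natural endomorphism $c$ of $L$ gives a deriving transformation $\dd^{\id\otimes c}$ with the required retraction.

\textbf{i. Recovering $c$.} Let $A$ be an object with maps $j\colon I\to A$ and $r\colon A\to I$ such that $rj=\id$. By (\ref{eq:nabla}) and (L),
\[
\nabla\big(1\otimes\eta j\otimes(1\otimes j\otimes l)\big)=\big(1\otimes1\otimes(1\otimes j\otimes cl)\big)\otimes j
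\]
for $l$ in $LA$. Multiply the three factors $TA$, map their product to $T0$, and apply $r$ to both factors $A$. The result is $\uu_0\otimes c_A\colon LA\to T0\otimes LA$. Thus $\dd^{\id\otimes c}$ determines $\uu_0\otimes c_A$ for every $A=I^{\oplus n}$ with $n\ge1$.

\textbf{ii. Some $\C(I,TB)$ is infinite.} Let $L$ be constant at $TB$. For $b\colon I\to TB$, let $c^b$ be multiplication by $b$. We recover $b$ from $\uu_0\otimes c^b$ by precomposing with $\uu_B$ and postcomposing with $\mathsf m\circ(T(0_{0,B})\otimes\id)$. So the $c^b$ give distinct deriving transformations.

\textbf{iii. Every $\C(I,TA)$ is finite.} Put $GA=\C(I,TA)$, and let $Gg$ be composition with $g^*$. This is a functor from the Kleisli category to finite sets. Define
\[
LA=\bigoplus_{X\subseteq GA}I.
\]
Let $g^*$ send the summand $X$ identically onto the summand $Gg(X)$ if $Gg$ is injective on $X$, and to zero otherwise. A composite $Gh\circ Gg$ is injective on $X$ exactly when $Gg$ is injective on $X$ and $Gh$ is injective on $Gg(X)$. So $L$ is a Kleisli functor. For $n\geq1$, let $c^n$ be the projection onto the summands with $|X|=n$. It is natural.

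For $A=I^{\oplus n}$, the elements $\eta\iota_1,\dots,\eta\iota_n$ of $GA$ are distinct, because
\[
(T(0_{A,0})\otimes\pi_i)\,\dd\,\eta\,\iota_{i'}=\delta_{i,i'}\,\uu_0\qquad\text{and}\qquad\uu_0\ne0.
\]
Let $X$ be the set of these elements. The $(X,X)$ entry of $\uu_0\otimes c^{m}_A$ is $\uu_0$ if $m=n$, and $0$ otherwise. So the $c^n$ give distinct deriving transformations.
\end{proof}

The zero modality has exactly one deriving transformation. We therefore obtain the following.
\begin{corollary}
For an additive symmetric monoidal category $\C$ with finite biproducts, the following are equivalent:
\begin{enumerate}
\item $\C$ has a nonzero differential modality;
\item some algebra modality on $\C$ has two distinct deriving transformations;
\item some algebra modality on $\C$ has infinitely many deriving transformations.
\end{enumerate}
\end{corollary}

\section{Deriving transformations from algebraic theories}\label{sec:theories}
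\subsection{Jacobian families}
Let $\mathbb T$ be a theory over $k$, with $\Sigma$, $E$, $T$ and $P_n$ as in Example \ref{ex:theory}. A \emph{Jacobian family} $J$ consists of elements $J_{f,1},\dots,J_{f,n}\in P_n$ for each $f\in\Sigma$ of arity $n$. When $f$ is one of the $k$-algebra operations, we let $J_{f,i}$ be its ordinary partial derivatives. For a term $s$ in $x_1,\dots,x_n$, define $\partial_is\in P_n$ recursively by
\begin{equation}\label{eq:partial}
\partial_ix_j=\delta_{i,j},\qquad
\partial_if(s_1,\dots,s_m)=\sum_pJ_{f,p}(s_1,\dots,s_m)\,\partial_is_p.
\end{equation}
We consider two conditions on $J$. The second makes sense once the first holds, by Lemma \ref{lem:ext}.
\begin{itemize}
\item[(J1)] $\partial_is=\partial_is'$ for every equation $s=s'$ in $E$ and every $i$.
\item[(J2)] $\partial_jJ_{f,i}=\partial_iJ_{f,j}$ for every $f\in\Sigma$ and all $i,j$.
\end{itemize}
Let $X$ be a $\mathbb T$-algebra and $Y$ a module over its underlying rig. A \emph{$J$-derivation} is a function $D\colon X\to Y$ such that $Df(a_1,\dots,a_n)=\sum_iJ_{f,i}(a)\,Da_i$ for every function symbol $f$, including the $k$-algebra operations. By induction, it then satisfies
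\begin{equation}\label{eq:Jder}
D(s(a_1,\dots,a_n))=\sum_i(\partial_is)(a)\,Da_i
\end{equation}
for every term $s$. Precomposing with a homomorphism, or postcomposing with a module map, preserves $J$-derivations.

\begin{lemma}\label{lem:ext}
Assume (J1). For every $TA$-module $Y$, each $k$-linear map $\phi\colon A\to Y$ extends along $\eta$ to a unique $J$-derivation $TA\to Y$. In particular, $\partial_i$ induces a $J$-derivation $P_n\to P_n$.
\end{lemma}
\begin{proof}
Interpret each function symbol on $TA\oplus Y$ by
\[
f\big((a_1,y_1),\dots,(a_n,y_n)\big)=\Big(f(a),\ \sum_iJ_{f,i}(a)y_i\Big).
\]
The $k$-algebra operations are those of the usual square-zero extension. By induction, a term $s$ is interpreted as $(s(a),\sum_i(\partial_is)(a)y_i)$. So (J1) makes $TA\oplus Y$ a $\mathbb T$-algebra. A function $D$ is a $J$-derivation exactly when $(\id,D)$ is a homomorphism. There is a unique homomorphism $TA\to TA\oplus Y$ extending $(\eta,\phi)$, and its first component is the identity by freeness. For the last claim, take the $J$-derivation with $x_j\mapsto\delta_{i,j}$ and use (\ref{eq:Jder}).
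\end{proof}

\begin{theorem}\label{thm:jacobian}
Let $(e_i)$ be the standard basis of $k^n$. The formula
\begin{equation}\label{eq:defJ}
\dd\big(f(x_1,\dots,x_n)\big)=\sum_iJ_{f,i}\otimes e_i\qquad(f\in\Sigma)
\end{equation}
defines a bijection between the deriving transformations on $T$ and the Jacobian families satisfying (J1) and (J2).
\end{theorem}
\begin{proof}
\textbf{i. Necessity and uniqueness.} Let $\dd$ be a deriving transformation, and define $J$ by (\ref{eq:defJ}). Given $a_1,\dots,a_n\in TA$, apply (C) to $f(x_1,\dots,x_n)$ and the map $e_i\mapsto a_i$. This gives $\dd f(a)=\sum_iJ_{f,i}(a)\,\dd a_i$. The same holds for the $k$-algebra operations, by linearity, (P) and $\dd1=0$. So $\dd_A$ is a $J$-derivation, and (\ref{eq:Jder}) and (L) give
\begin{equation}\label{eq:formula}
\dd\big(s(\eta v_1,\dots,\eta v_n)\big)=\sum_i(\partial_is)(\eta v_1,\dots,\eta v_n)\otimes v_i.
\end{equation}
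Thus $J$ determines $\dd$. Taking $v_i=e_i$ in (\ref{eq:formula}) proves (J1). Rule (I), applied to $f(x_1,\dots,x_n)$, is then (J2).

\textbf{ii. Existence.} Let $J$ satisfy (J1). By Lemma \ref{lem:ext}, there is a $J$-derivation $\dd_A\colon TA\to\Omega A$ with $\dd\eta v=1\otimes v$. It is $k$-linear and satisfies (L), (P), (\ref{eq:defJ}) and (\ref{eq:formula}). Given $g\colon A\to TB$, regard $\Omega B$ as a $TA$-module through $g^*$. Both sides of (C) are $J$-derivations $TA\to\Omega B$ extending $\dd g$, so they are equal.

Now assume (J2). By (\ref{eq:formula}), the map $(\dd\otimes\id)\dd$ sends $s(\eta v)$ to $\sum_{i,j}(\partial_j\partial_is)(\eta v)\otimes v_j\otimes v_i$. So (I) follows if $\partial_j\partial_is=\partial_i\partial_js$ for every term $s$. This is clear for variables. By (\ref{eq:partial}) and (\ref{eq:Jder}),
\[
\partial_j\partial_if(s_1,\dots,s_m)=\sum_{p,q}(\partial_qJ_{f,p})(s)\,\partial_js_q\,\partial_is_p+\sum_pJ_{f,p}(s)\,\partial_j\partial_is_p.
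\]
The first sum is symmetric in $i,j$ by (J2), which also holds for the $k$-algebra operations. The second is symmetric by induction.
\end{proof}

\subsection{Examples}
\begin{example}\normalfont
For one unary symbol and no equations, both conditions are empty, so the deriving transformations correspond to the elements of $P_1$. For $k=\mathbb N$, this is \cite[Theorem 5.16]{Vienney}. For one binary symbol and no equations, with $k\ne0$, the family $(J_{f,1},J_{f,2})=(x_2,0)$ satisfies (J1) but not (J2). The proof above then shows that the interchange rule does not follow from the other three rules.
\end{example}

\begin{example}\label{ex:linear}\normalfont
Suppose that $f$ is unary and that $E$ contains $f(x+y)=f(x)+f(y)$. Condition (J1) gives $J_f(x+y)=J_f(x)$, so $J_f=J_f(0)$ is a constant in $P_0$. Conversely, any constant satisfies (J1) for the equations expressing that $f$ is linear. Condition (J2) is empty for unary symbols.
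\end{example}

\begin{example}\normalfont
Let $k$ be a field. A Rota--Baxter algebra of weight $\beta\in k$ is a commutative $k$-algebra with a linear operator $f$ such that
\[
f(x)f(y)=f(xf(y))+f(f(x)y)+\beta f(xy).
\]
For $J_f=c\in P_0$, differentiating in $x$ gives $cf(y)=cf(y)+c^2y+\beta cy$, and similarly in $y$. So the deriving transformations correspond to the roots of $c(c+\beta)$ in $P_0$.

By \cite{GK}, the elements $z_n=f^n(1)$ form a basis of $P_0$, and $z_1z_n=(n+1)z_{n+1}+n\beta z_n$. In characteristic zero, $P_0$ is therefore a polynomial ring. There are then exactly two deriving transformations if $\beta\ne0$, and one if $\beta=0$. In weight zero we have $z_n^2=\binom{2n}{n}z_{2n}$. In characteristic $p$, this vanishes for $n=p^j-1$ and all $j\ge1$, so there are infinitely many deriving transformations.
\end{example}

\section{The number of deriving transformations}\label{sec:count}
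\subsection{Deriving transformations as points of an algebra}
Fix a homomorphism $k\to K$ of commutative rigs, a commutative $K$-algebra $R$, and a $K$-algebra homomorphism $\alpha\colon R\to K$. Consider the theory over $k$ of commutative $K$-algebras equipped with $K$-linear operators $f_r$, for $r\in R$, such that
\begin{equation}\label{eq:operators}
f_{r+s}=f_r+f_s,\qquad f_{rs}=f_r\circ f_s,\qquad f_{\lambda1}=\lambda\,\id\quad(\lambda\in K),\qquad f_r(1)=\alpha(r).
\end{equation}
The elements of $K$ are included as constant symbols. Let $T_R$ be the resulting algebra modality on $k\Mod$.

\begin{proposition}\label{prop:points}
We have $T_R0=K$. The deriving transformations on $T_R$ are in bijection with the $K$-algebra homomorphisms $\gamma\colon R\to K$, where $\gamma$ corresponds to the deriving transformation $\dd^\gamma$ with $J_{f_r}=\gamma(r)$. If $K=k$ is a ring, then the binary Seely map of $T_R$ is split monic.
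\end{proposition}
\begin{proof}
The algebra $K$, with $f_r(\lambda)=\alpha(r)\lambda$, is initial, so $P_0=K$. By Example \ref{ex:linear}, each $J_{f_r}$ is a constant $\gamma(r)\in K$. Condition (J1) for the first three equations of (\ref{eq:operators}) says that $\gamma$ is a $K$-algebra homomorphism. It holds automatically for the remaining equations. Theorem \ref{thm:jacobian} gives the bijection.

Suppose that $K=k$ is a ring. Then $T_RA=k\oplus A^+$, where $A^+$ is the kernel of $T_RA\to T_R0$, and both summands are stable under the $f_r$. Thus
\[
T_RA\otimes T_RB=k\oplus A^+\oplus B^+\oplus(A^+\otimes B^+).
\]
Keep the given operators on the first three summands, and let $f_r$ act as $\alpha(r)$ on the last. This makes $T_RA\otimes T_RB$ an algebra for the theory, receiving homomorphisms from $T_RA$ and $T_RB$. The induced homomorphism from their coproduct $T_R(A\oplus B)$ is a retraction of $\chi$.
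\end{proof}

For example, take $k=K=\mathbb Z$ and $R=\mathbb Z\times\mathbb Z[z_1,\dots,z_n]/(h)$. The theory is finitely presentable, and its deriving transformation is unique exactly when $h$ has no integer zero. By the negative solution of Hilbert's tenth problem \cite{Mat}, no algorithm decides uniqueness from a finite presentation.

\subsection{An isomorphism invariant}
For a $K$-algebra homomorphism $\gamma\colon R\to K$, define the cardinal
\[
\operatorname{size}(\gamma)=\min\{\,|rR| : r\in R,\ \gamma(r)=1\,\}.
\]
\begin{lemma}\label{lem:size}
If $\dd^\gamma$ and $\dd^{\gamma'}$ are isomorphic, then $\operatorname{size}(\gamma)=\operatorname{size}(\gamma')$.
\end{lemma}
\begin{proof}
Write $\partial$ and $\partial'$ for the derivatives on $P_1$ given by $\gamma$ and $\gamma'$. An isomorphism $\theta$ acts by rig automorphisms on the $P_n$, fixes the variables, commutes with substitution, and satisfies $\theta\partial=\partial'\theta$. In particular, it permutes each of the sets
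\[
Q=\{t\in P_1: t(0)=0\},\qquad Z=\{b(x,x): b\in P_2,\ b(x,0)=b(0,x)=0\}.
\]

\textbf{i. Linear parts.} Call a term a \emph{monomial} if it is built from variables and constants using products and the $f_r$. Every element of $P_n$ is a sum of monomials. A monomial with no variable is a constant. A monomial with exactly one occurrence of a variable, say $x_i$, equals some $f_r(x_i)$. A monomial vanishes when any variable occurring in it is set to $0$. Hence a monomial in $P_1$ with at least two occurrences of $x$ lies in $Z$, as we see by renaming one of them. Since $Z$ is closed under sums, every $t\in Q$ has the form
\begin{equation}\label{eq:linearpart}
t=f_r(x)+z,\qquad r\in R,\quad z\in Z.
\end{equation}

Consider the square-zero extension $K\oplus R\epsilon$, with $f_r(\lambda+s\epsilon)=\alpha(r)\lambda+rs\epsilon$. It is an algebra for the theory. A monomial with at least two occurrences of variables vanishes on $R\epsilon$. Let $b\in P_2$ satisfy $b(x,0)=b(0,x)=0$, and write $b$ as $\lambda+f_r(x_1)+f_s(x_2)$ plus such monomials. Evaluating at $(0,0)$, $(\epsilon,0)$ and $(0,\epsilon)$ gives $\lambda=0$ and $r=s=0$. So every element of $Z$ vanishes on $R\epsilon$.

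It follows that (\ref{eq:linearpart}) implies $t(s\epsilon)=rs\epsilon$. Thus $\ell(t):=r$ is well defined, and $\ell\colon Q\to R$ is a surjection which turns substitution into multiplication.

\textbf{ii. The induced bijection of $R$.} By (\ref{eq:linearpart}) and $\theta Z=Z$, the element $\ell(\theta t)$ depends only on $\ell(t)$. The same holds for $\theta^{-1}$. So $\theta$ induces a multiplicative bijection $\bar\theta$ of $R$.

For $z=b(x,x)\in Z$, we have $(\partial z)(0)=(\partial_1b)(0,0)+(\partial_2b)(0,0)=0$, since $b$ vanishes on both axes. Hence $(\partial t)(0)=\gamma(\ell t)$ for all $t\in Q$, and likewise for $\partial'$. Therefore $\gamma'(\bar\theta r)=\theta(\gamma r)$. In particular, $\gamma(r)=1$ if and only if $\gamma'(\bar\theta r)=1$. Finally, $\bar\theta(rR)=\bar\theta(r)R$, so the two sizes agree.
\end{proof}

\subsection{Every cardinal occurs}
\begin{theorem}\label{thm:cardinals}
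Let $k$ be a nonzero commutative rig and let $\kappa$ be any cardinal. There is an algebra modality on $k\Mod$ with exactly $\kappa$ deriving transformations, no two of which are isomorphic. It can be chosen without the nullary Seely isomorphism. If $k$ has no zero divisors, it can instead be chosen with the nullary Seely isomorphism, and if $k$ is an integral domain, its binary Seely map can in addition be made split monic.
\end{theorem}
\begin{proof}
\textbf{i. The rig of constants.} There is a homomorphism $k\to K$ to a nonzero rig without zero divisors. Indeed, by Zorn's lemma, let $K$ be the quotient of $k$ by a congruence which is maximal among those not identifying $0$ and $1$. For $z\ne0$ in $K$, the relation $za=zb$ is a congruence on $K$ which does not identify $0$ and $1$, so it is equality.

Fix any such homomorphism. Our modality will have $k\to K$ as its nullary Seely map. Replacing $K$ by a polynomial rig over $K$ makes this map non-surjective. If $k$ has no zero divisors, we may instead take $K=k$.

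\textbf{ii. The case $\kappa=0$.} Take the theory of commutative $K$-algebras with an involutive $K$-algebra automorphism $f$. Its initial algebra is $K$. A deriving transformation would give a constant $c=J_f$. From $f(f(x))=x$ we get $c^2=1$, and from $f(xy)=f(x)f(y)$ we get $cy=cf(y)$. So $f(y)=y$ would hold in the theory, but it fails for the swap on $K\times K$. When $K=k$, the binary Seely map is invertible, because the coproduct of two such algebras is their tensor product.

\textbf{iii. The algebra $R$ for $\kappa\ge1$.} Choose a strictly increasing family $(\nu_i)_{i<\kappa}$ of infinite cardinals greater than $|K|$. Let $V_i$ be a free $K$-module of rank $\nu_i$, and let $R_i=K\oplus V_i$ be the square-zero extension. Let $R\subseteq\prod_{i<\kappa}R_i$ consist of the families which are equal to one and the same element of $K$ at all but finitely many indices. For finite $\kappa$, this is the whole product.

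Let $\gamma_i\colon R\to K$ take the scalar part of the $i$-th coordinate. If $\kappa$ is infinite, let $\gamma_\infty$ take the common value of almost all coordinates. We claim that there is no other $K$-algebra homomorphism $\gamma\colon R\to K$.

Let $u_i,u_i'\in R$ be the characteristic functions of $\{i\}$ and of its complement. Since $u_iu_i'=0$ and $u_i+u_i'=1$, the pair $(\gamma u_i,\gamma u_i')$ is $(1,0)$ or $(0,1)$. If $\gamma u_i=1$ for some $i$, then $\gamma$ factors through $R_i$. It kills $V_i$, whose elements have square zero, so $\gamma=\gamma_i$. Otherwise $\gamma u_i'=1$ for all $i$. Then $\kappa$ is infinite, since the product of all the $u_i'$ is zero for finite $\kappa$. Multiplying an element of $R$ by finitely many $u_i'$ now shows that $\gamma=\gamma_\infty$.

Take $\alpha=\gamma_0$. By Proposition \ref{prop:points}, the modality $T_R$ has exactly $\kappa$ deriving transformations, and it has the stated Seely properties.

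\textbf{iv. No two are isomorphic.} If $\gamma_i(r)=1$, then $rR\supseteq V_i$. Since $|u_iR|=\nu_i$, we get $\operatorname{size}(\gamma_i)=\nu_i$. If $\gamma_\infty(r)=1$, then $rR\supseteq V_j$ for all but finitely many $j$. Hence $\operatorname{size}(\gamma_\infty)>\nu_i$ for every $i$. All the sizes are distinct, and Lemma \ref{lem:size} applies.
\end{proof}

For finite $\kappa\ge1$, the simpler choice $R=K^\kappa$ gives the same count, if the deriving transformations are allowed to be isomorphic. Theorems \ref{thm:unique} and \ref{thm:cardinals} together separate the two halves of the binary Seely isomorphism. Over a field, an epic Seely map allows at most one deriving transformation, while a split monic one allows any number.

\subsection{A base on which some cardinals do not occur}
Theorem \ref{thm:everywhere} holds on every base with finite biproducts. We end by showing that Theorem \ref{thm:cardinals} does not.

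\begin{proposition}\label{prop:cantor}
There is an additive symmetric monoidal category with finite biproducts and a nonzero differential modality, on which the number of deriving transformations of every algebra modality is $0$, $1$, or infinite.
\end{proposition}
\begin{proof}
Let $\C$ be the category of locally constant families of real vector spaces on the Cantor space, and locally constant families of linear maps. Define the tensor product and the sums pointwise. The symmetric algebra, applied pointwise, is a nonzero differential modality.

Let $\dd\neq\ee$ be deriving transformations on any algebra modality on $\C$. For a clopen set $U$, let $\dd^U$ agree with $\dd$ on $U$ and with $\ee$ elsewhere. In the rules (L), (P), (C) and (I), the deriving transformation is only composed, tensored and added with other morphisms. These rules can therefore be checked pointwise, and $\dd^U$ satisfies them. For some object $A$, the maps $\dd_A$ and $\ee_A$ differ at every point of a nonempty clopen set $V$. The infinitely many clopen subsets $U\subseteq V$ give distinct deriving transformations $\dd^U$.
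\end{proof}

\section*{AI tool disclosure}
The text and the proofs of this paper were produced by an AI model.

\end{document}
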